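\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title{On the Torelli problem of Chi and Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Br}{\operatorname{Br}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
We classify the linear isometries between pseudonormed spaces of
pluricanonical forms in every Kodaira dimension. In sufficiently
divisible degrees, these spaces record exactly the canonical model,
the discriminant divisor, and a projective monodromy representation
of the Iitaka fibration. We deduce birational Torelli theorems for
some varieties which are not of general type.
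\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to determine how much of a smooth projective
variety $X$ is recorded by the {\em pseudonorms}
$$
\langle s\rangle=\int_X|s|^{2/m},\qquad s\in H^0(X,mK_X).
$$
The first problem in the program of Chi and Yau
\cite[Section 1]{chi-yau} asks when a linear isometry between two
such spaces comes from a birational map.

Assume that $\kappa(X)\geq 0$. The ring
$R(X)=\bigoplus_m H^0(X,mK_X)$ is finitely generated
(see \cite{bchm} and \cite{fujino-mori}), and the Iitaka fibration
maps $X$ to the canonical model $Z=\Proj R(X)$. Let $B$ be its
discriminant $\mathbb Q$-divisor on $Z$. On a cyclic cover of a
general fiber, a root of a pluricanonical form is a holomorphic
form of top degree. Let $\rho$ be the projective monodromy
representation of its periods (see Definitions \ref{def-rho} and
\ref{def-disc}). We call $(Z,B,\rho)$ the {\em canonical triple} of
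$X$. Our main theorem says that it is a complete invariant of the
pseudonorms.

\begin{thm}\label{main}
Let $X$ and $X'$ be smooth projective varieties of non-negative
Kodaira dimension, possibly of different dimensions. The following
conditions are equivalent:
\begin{itemize}
\item[(a)] $H^0(X,mK_X)$ and $H^0(X',mK_{X'})$ are isometric for every
sufficiently divisible $m$,
\item[(b)] they are isometric for one $m\geq 2$ such that the Veronese
rings $R(X)^{(m)}$ and $R(X')^{(m)}$ are generated in degree one, and
\item[(c)] there is an isomorphism $Z\simeq Z'$ which carries $B$ to
$B'$ and $\rho$ to $\rho'$.
\end{itemize}
Every isometry as in {\rm (b)} induces an isomorphism as in {\rm (c)},
and it extends to a ring isomorphism $R(X)^{(m)}\simeq R(X')^{(m)}$
which is isometric in each degree. Every isomorphism as in {\rm (c)}
arises in this way for some $m$.
\end{thm}

Theorem \ref{any} classifies the isometries in each single degree
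$m\geq 2$, with no hypothesis on the linear systems.

Theorem \ref{main} turns the problem of Chi and Yau into a question
about monodromy. In the following cases we can answer that question
affirmatively.

\begin{thm}\label{torelli}
Let $N\geq r+2$, and let $X$ be either
\begin{itemize}
\item[(i)] the Weierstrass fibration $y^2=x^3+ax+b$ over $\mathbb P^r$,
where $r\geq 2$ and $a$, $b$ are general forms of degrees $4N$, $6N$, or
\item[(ii)] a general hypersurface of bidegree $(N,4)$ in
$\mathbb P^r\times\mathbb P^3$, where $r\geq 1$.
\end{itemize}
Let $X'$ be any smooth projective variety with $\dim X'=\dim X$, and
let $T:H^0(X,mK_X)\to H^0(X',mK_{X'})$ be an isometry, with $m$ as in
Theorem {\rm \ref{main} (b)}. Then $T=c\psi^*$ for a birational map
$\psi:X'\dashrightarrow X$ and a constant $c$ with $|c|=1$.
\end{thm}

Here $\kappa(X)=\dim X-1$ in (i) and $\kappa(X)=\dim X-2$ in (ii).

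The subject began with Royden's theorem on quadratic differentials on
curves \cite{royden}. Chi and Yau proved the Torelli theorem for
varieties of general type and suitable $m$, and Chi obtained weaker
results in non-negative Kodaira dimension (see \cite{chi-yau} and
\cite{chi}). Their method identifies the images of the pluricanonical
maps. Markovic \cite{markovic} found another approach to Royden's
theorem, based on an equimeasurability theorem of Rudin. It was
carried over to higher dimensions in \cite{antonakoudis} and
\cite{dwzz}, and our first step follows these papers.

The pluricanonical images do not distinguish any two of the varieties
in Theorem \ref{torelli} with the same $r$ and $N$, since all of them
have the same canonical ring. To see the fibers, we polarize the
density of the direct image of $|s|^{2/m}$ and reconstruct a local
system from it. This is Calabi's rigidity argument \cite{calabi}, in
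its form for indefinite metrics (cf.~\cite{umehara}). The link between
such densities and the canonical bundle formula is also known
(see \cite{song-tian} and \cite{kim}). As far as we know, the
classification in Theorems \ref{main} and \ref{any} is new, and
Theorem \ref{torelli} is the first birational Torelli theorem for
pseudonorms outside general type.

The paper is organized as follows. Section \ref{sec2} contains the
proof of Theorem \ref{main}. There we also show that the isometry
group of $H^0(X,mK_X)$, $m\geq 2$, is always finite modulo scalars.
Section \ref{sec3} is an appendix which states the theorems of Deligne
that we use. In Section \ref{sec4}, we treat elliptic and K3
fibrations and prove Theorem \ref{torelli}. Section \ref{sec5}
explains why the hypotheses are needed.

All varieties are defined over $\mathbb C$. An {\em isometry} is a
$\mathbb C$-linear bijection which preserves the pseudonorms. For a
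holomorphic $n$-form $\tau$ on an $n$-fold, we put
$|\tau|^2=i^{n^2}\tau\wedge\overline\tau$, and
$|a\tau^m|^{2/m}=|a|^{2/m}|\tau|^2$ for a function $a$. The
pseudonormed spaces are birational invariants, so we blow up $X$
freely.

\section{Proof of the main theorem}\label{sec2}

We will use the following theorem with $p=2/m$.

\begin{thm}[Rudin \cite{rudin}]\label{rudin}
Let $p>0$ be a real number which is not an even integer, and let $\nu$
and $\nu'$ be finite positive measures. Let
$u_1,\dots,u_l\in L^p(\nu)$ and $u'_1,\dots,u'_l\in L^p(\nu')$ satisfy
$$
\int\Big|1+\sum c_ju_j\Big|^pd\nu=\int\Big|1+\sum c_ju'_j\Big|^pd\nu'
$$
for all $(c_j)\in\mathbb C^l$. Then
$(u_1,\dots,u_l)_*\nu=(u'_1,\dots,u'_l)_*\nu'$ as measures on
$\mathbb C^l$.
\end{thm}

The measures which occur for us have the following shape.

\begin{defn}[Period datum]
A {\em period datum} on a connected complex manifold $U$ is a triple
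$(\mathbb V,h,\omega)$, where
\begin{itemize}
\item[(1)] $\mathbb V$ is a complex local system of finite rank,
\item[(2)] $h$ is a flat non-degenerate Hermitian form on $\mathbb V$,
possibly indefinite, and
\item[(3)] $\omega$ is a holomorphic section of $K_U\otimes\mathbb V$
which does not lie in $K_U\otimes\mathbb W$ for any proper local
subsystem $\mathbb W$.
\end{itemize}
Locally, we write $\omega=\eta\otimes\sigma$ with a generator $\eta$
of $K_U$. The {\em density} of the datum is $h(\sigma,\sigma)|\eta|^2$.
\end{defn}

Trivialize $\mathbb V$ on a small ball. By the identity theorem, the
values of $\sigma$ on this ball have the same span as all the values
of its continuation to the universal cover of $U$. This span is
invariant under the monodromy. So (3) means that the values of
$\sigma$ on any small ball span $\mathbb V$.

\begin{lem}[{cf.~\cite{calabi}, \cite{umehara}}]\label{calabi}
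Two period data on $U$ with the same density are isomorphic.
\end{lem}

\begin{proof}
We work on a small ball $\Delta$ and use the same $\eta$ for both
data. The functions $h(\sigma(x),\sigma(y))$ and
$h'(\sigma'(x),\sigma'(y))$ are holomorphic in $x$ and antiholomorphic
in $y$. They agree on the diagonal, and hence on $\Delta\times\Delta$.

If $\sum c_j\sigma(x_j)=0$, then $\sum c_j\sigma'(x_j)$ is orthogonal
to every $\sigma'(y)$. It is therefore zero by (2) and (3). The same
holds with the two data exchanged. Thus there is a unique linear
isomorphism $\mathbb V|_\Delta\to\mathbb V'|_\Delta$ which sends
$\sigma(x)$ to $\sigma'(x)$ for all $x$, and it carries $h$ to $h'$.
By uniqueness, these isomorphisms glue.
\end{proof}

\begin{say}\label{constr}
Let $g:X\to Y$ be a surjective morphism to a projective variety, let
$d=\dim X-\dim Y$, and let $0\ne s\in H^0(X,mK_X)$. We put
$$
\mu_s=g_*|s|^{2/m}.
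$$
This is a finite measure with support $Y$. It puts no mass on proper
subvarieties.

Let $\widetilde X$ be an equivariant projective resolution of the
cyclic cover of degree $m$ obtained by taking the $m$-th root of $s$.
It may be disconnected. It carries a holomorphic form $\tau$ of top
degree whose $m$-th power is the pull-back of $s$. Choose a smooth
dense Zariski open set $U\subset Y$ over which
$\widetilde g:\widetilde X\to Y$ is smooth and on which $K_U$ has an
algebraic generator $\eta$. Over $U$, we write
$\tau=\widetilde g^*\eta\wedge\sigma$ with a relative $d$-form $\sigma$.

The primitive part $\mathbb H$ of $R^d\widetilde g_*\mathbb C|_U$ is a
variation of Hodge structure, and $\sigma$ is an algebraic section of
its top Hodge bundle $F^d\mathbb H$. Consider the flat Hermitian form
$$
h(\alpha,\beta)=\frac{i^{d^2}}{m}\int_{\widetilde X_y}
\alpha\wedge\overline\beta.
$$
By the Hodge--Riemann relations, the Hodge decomposition of
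$\mathbb H$ is $h$-orthogonal, $h$ is definite on each summand, and $h$
is positive on $F^d$. Fubini's theorem gives
$$
\mu_s=h(\sigma,\sigma)|\eta|^2\quad\text{on } U.
$$
Let $\mathbb V_s\subset\mathbb H$ be the smallest local subsystem such
that $\sigma$ is a section of $\mathbb V_s\otimes\mathcal O_U$, and put
$\omega_s=\eta\otimes\sigma$. From now on, we shrink $U$ whenever it is
convenient.
\end{say}

\begin{lem}\label{hodge}
The triple $(\mathbb V_s,h,\omega_s)$ is a period datum with density
$\mu_s$. Assume moreover that a very general fiber $F$ of $g$ is
connected and that $\kappa(F)=0$. Then $\mathbb V_s$ is irreducible,
and it is a subvariation of $\mathbb H$ whose top Hodge bundle has rank
one and is generically spanned by $\sigma$.
\end{lem}

\begin{proof}
We write $\mathbb H=\bigoplus_j\mathbb W_j\otimes E_j$ as in Theorem
\ref{deligne} (1). We number the Hodge bundles of $\mathbb W_j$ so
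that $F^0\mathbb W_j\ne0$ and $F^1\mathbb W_j=0$. Then
$E_j=\bigoplus_{p\leq d}E_j^p$ and
$$
F^d\mathbb H=\bigoplus_j F^0\mathbb W_j\otimes E_j^d.
$$
Like every local subsystem, $\mathbb V_s$ has the form
$\bigoplus\mathbb W_j\otimes E'_j$. Since $\sigma$ lies in
$F^d\mathbb H$, minimality gives $E'_j\subset E_j^d$. Hence
$\mathbb V_s$ is a subvariation, and so $h$ is non-degenerate on it.
This proves the first statement. We also see that every irreducible
summand of $\mathbb V_s$ contributes to $F^d\mathbb V_s$. For the
second statement, it is therefore enough to show that $F^d\mathbb V_s$
has rank one.

The covering group acts on $\sigma$ by a character, so $\mathbb V_s$
lies in the corresponding eigenspace of $R^d\widetilde g_*\mathbb C$.
Let $F=X_y$ be a very general fiber, and let $\alpha$ be a holomorphic
$d$-form on $\widetilde X_y$ in this eigenspace. Then
$\alpha=u\sigma(y)$ for a rational function $u$ on $F$. The form
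$\sigma(y)^m$ is the pull-back of some $s_F\in H^0(F,mK_F)$. Outside
the zeros of $s_F$, the cyclic cover is \'etale and $\sigma(y)$ does
not vanish, so $u$ is regular there. Thus $us_F^k\in H^0(F,kmK_F)$ for
$k\gg0$. Since $\kappa(F)=0$, the function $u$ is constant.
\end{proof}

By Lemma \ref{calabi}, this period datum depends only on $\mu_s$. We
can now classify the isometries in a single degree.

\begin{thm}\label{any}
Let $m\geq2$, let $T:H^0(X,mK_X)\to H^0(X',mK_{X'})$ be a linear
bijection, and let $0\ne s\in H^0(X,mK_X)$. By means of $T$, regard the
closed images $Y$ and $Y'$ of the $m$-canonical maps as subvarieties
of one projective space. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $T$ is an isometry,
\item[(2)] $Y=Y'$ and $\mu_s=\mu_{Ts}$, and
\item[(3)] $Y=Y'$ and $(\mathbb V_s,h,\omega_s)\simeq
(\mathbb V_{Ts},h',\omega_{Ts})$ on a dense Zariski open set.
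\end{itemize}
\end{thm}

\begin{proof}
Extend $s$ to a basis $s,s_1,\dots,s_l$. If $T$ is an isometry, then
Theorem \ref{rudin} applies to $\nu=|s|^{2/m}$, $u_j=s_j/s$ and
$\nu'=|Ts|^{2/m}$, $u'_j=Ts_j/Ts$. It shows that $\mu_s=\mu_{Ts}$ as
measures on the projective space. Taking supports, we obtain $Y=Y'$.
Conversely, (2) implies (1) because
$\langle t\rangle=\int_Y|t/s|^{2/m}d\mu_s$. The equivalence of (2) and
(3) follows from Lemmas \ref{calabi} and \ref{hodge}.
\end{proof}

Next, we assume that $\kappa(X)\geq0$ and that the Iitaka fibration
$f:X\to Z=\Proj R(X)$ is a morphism. The variety $Z$ is normal, and a
very general fiber of $f$ is connected of Kodaira dimension zero. We
apply \ref{constr} to $g=f$.

\begin{defn}[Monodromy]\label{def-rho}
We let $\rho:\pi_1(U,y)\to\operatorname{PGL}(\mathbb V_{s,y})$ be the
projectivized monodromy of $\mathbb V_s$. Two such representations are
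identified if they have the same rank and are conjugate on a common
dense Zariski open set. Equivalently, the two local systems differ
there by a tensor factor of rank one.
\end{defn}

\begin{lem}\label{twist}
Let $X\to Z$ and $X'\to Z$ be two Iitaka fibrations with the same
base, and let $s$ and $s'$ be non-zero pluricanonical forms on $X$ and
$X'$. Then $\mathbb V_s$ and $\mathbb V_{s'}$ have the same projective
monodromy if and only if
$$
\mu_{s'}=|\varphi|^{2/k}\mu_s
$$
for some $\varphi\in\mathbb C(Z)^*$ and some positive integer $k$.
\end{lem}

\begin{proof}
Assume that the equality holds. Outside $\Div\varphi$, the multivalued
function $\varphi^{1/k}$ is a holomorphic section $\lambda$ of a
unitary local system $\mathbb L$ of rank one. Then
$\mathbb V_s\otimes\mathbb L$, with the section
$\omega_s\otimes\lambda$, is a period datum with density $\mu_{s'}$.
Lemma \ref{calabi} gives
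$\mathbb V_{s'}\simeq\mathbb V_s\otimes\mathbb L$.

Conversely, assume that
$\mathbb V_{s'}\simeq\mathbb V_s\otimes\mathbb L$ with $\mathbb L$ of
rank one. Taking determinants and using Theorem \ref{deligne} (2), we
see that $\mathbb L^{\otimes k}$ is trivial for some $k>0$. In
particular, $\mathbb L$ is unitary, so both sides are polarized
variations. They are irreducible by Lemma \ref{hodge}. By Theorem
\ref{deligne} (1), the isomorphism matches their top Hodge bundles,
which are line bundles. By Schur's lemma, it multiplies the Hermitian
form by a constant $c$. We have $c>0$ since both forms are positive on
the top Hodge bundles.

Under the induced isomorphism
$\mathbb V_{s'}^{\otimes k}\simeq\mathbb V_s^{\otimes k}$, we thus have
$\sigma'^{\otimes k}=\varphi\,\sigma^{\otimes k}$ for a meromorphic
function $\varphi$ on $U$. This isomorphism is algebraic by Theorem
\ref{deligne} (3), and so are $\sigma$ and $\sigma'$. Hence $\varphi$
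is rational. We obtain $\mu_{s'}=c|\varphi|^{2/k}\mu_s$, and $c$ can be
absorbed into $\varphi$.
\end{proof}

If $s$ and $s_1$ are forms of weights $m$ and $m_1$ on the same $X$,
then $s_1^m/s^{m_1}\in\mathbb C(Z)$. So Lemma \ref{twist} shows that
$\rho$ is independent of $m$ and $s$.

\begin{defn}[{Discriminant, cf.~\cite{fujino-mori}, \cite{ambro}}]
\label{def-disc}
Let $P\subset Z$ be a prime divisor, and let $z$ be an equation of $P$
at its generic point. Let $0\ne s\in H^0(X,mK_X)$. After blowing up, we
may assume that $\Div s+\Div f^*z$ has simple normal crossing support
over the generic point of $P$. For a prime divisor $E\subset X$ with
$f(E)=P$, we put $a_E=\frac1m\ord_Es$ and $w_E=\ord_Ef^*z$. We define
$$
\delta_P(s)=\min_E\frac{a_E}{w_E},\qquad
\ell_P(s)=\min_E\frac{a_E+1}{w_E},
$$
and
$$
B=\sum_P\big(1-\ell_P(s)+\delta_P(s)\big)P.
$$
\end{defn}

The number $\ell_P(s)-\delta_P(s)$ is the log canonical threshold of
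$f^*P$ with respect to
$\big(X,\delta_P(s)f^*P-\frac1m\Div s\big)$ over the generic point of
$P$. So $B$ is the usual discriminant in the canonical bundle formula.
It is independent of $s$, since replacing $s$ by $\varphi s^k$ adds
$\ord_P\varphi/km$ to both numbers. The form $z^{-j}s^k$ is regular
over the generic point of $P$ exactly when $j\leq km\delta_P(s)$.
Hence $\delta_P(s)$ is independent of the model $X$. The same is true
of $\ell_P(s)$ by the next lemma.

\begin{lem}\label{disc}
\begin{itemize}
\item[(1)] The number $\ell_P(s)$ is the supremum of all $c$ such that
$|z|^{-2c}$ is $\mu_s$-integrable near a general point of $P$.
\item[(2)] Assume that $R(X)^{(m)}$ is generated in degree one, and
embed $Z$ by $H^0(X,mK_X)$. Let $H_s$ be the hyperplane section defined
by $s$. Then $m\delta_P(s)=\ord_PH_s$, and
$$
H^0(X,kmK_X)=\{us^k\,;\,u\in H^0(Z,\mathcal O_Z(kH_s))\}
$$
for every $k\geq1$.
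\end{itemize}
\end{lem}

\begin{proof}
We pull the integral in (1) back to $X$. Over a general point of $P$,
the integrand is locally a positive smooth multiple of
$\prod_E|x_E|^{2(a_E-cw_E)}$, times non-negative powers of the absolute
values of other coordinates. Here $x_E$ is an equation of $E$. The map
$f$ is proper, and every $E$ meets the fiber. So the integral is finite
if and only if $a_E-cw_E>-1$ for every $E$. This is (1).

For (2), we write $\Div s=f^*H_s+G$, where $G\geq0$ is the fixed part
of $|mK_X|$. The right hand side of the displayed equality is contained
in the left hand side because $G\geq0$. The other inclusion follows
from generation in degree one. For $j\geq k$, we then have
$$
H^0\big(Z,f_*\mathcal O_X(kG)\otimes\mathcal O_Z(jH_s)\big)
\subset H^0(X,jmK_X)\simeq H^0(Z,\mathcal O_Z(jH_s)).
$$
Since $H_s$ is ample, this forces $f_*\mathcal O_X(kG)=\mathcal O_Z$.
If $G$ contained every $E$ with $f(E)=P$, then $1/z$ would be a section
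of this sheaf at the generic point of $P$ for $k\gg0$. So some such
$E$ is not in $G$, and hence $m\delta_P(s)=\ord_PH_s$.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{main}}]
The condition (a) implies (b) by finite generation.

Let $T$ be an isometry as in (b), and fix $s\ne0$ in $H^0(X,mK_X)$. The
$m$-canonical images are $Z$ and $Z'$. By Theorem \ref{any}, $T$
identifies them, and $\mu_s=\mu_{Ts}$. Lemma \ref{twist} gives
$\rho=\rho'$. For every $P$, Lemma \ref{disc} (1) gives
$\ell_P(s)=\ell_P(Ts)$. Since $H_s=H_{Ts}$, Lemma \ref{disc} (2) gives
$\delta_P(s)=\delta_P(Ts)$. Thus $B=B'$, and we have (c). Moreover,
$us^k\mapsto u(Ts)^k$ is a ring isomorphism
$R(X)^{(m)}\to R(X')^{(m)}$ which extends $T$. It is isometric in each
degree because
\begin{equation}\label{norm}
\langle us^k\rangle=\int_Z|u|^{2/km}d\mu_s.
\end{equation}
In particular, (b) implies (a).

Finally, assume (c), and identify $Z$ with $Z'$. Choose $m\geq2$ such
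that both Veronese rings are generated in degree one, and choose
non-zero forms $s$ and $s'$ of weight $m$. By Lemma \ref{twist}, after
replacing $\varphi$ with its $m$-th power, we can write
$$
\mu_{s'}=|\varphi|^{2/km}\mu_s.
$$
Lemma \ref{disc} (1) shows that
$\ell_P(s')=\ell_P(s)+\ord_P\varphi/km$ for every $P$. Since $B=B'$, we
also have $\delta_P(s')=\delta_P(s)+\ord_P\varphi/km$. By Lemma
\ref{disc} (2), this means that
$$
kH_{s'}=kH_s+\Div\varphi.
$$
Therefore $us^k\mapsto(u/\varphi)s'^k$ is a linear bijection from
$H^0(X,kmK_X)$ to $H^0(X',kmK_{X'})$. It is an isometry by
(\ref{norm}), and it induces the given isomorphism $Z\simeq Z'$. So (b)
holds in degree $km$.
\end{proof}

The same method controls the isometries of a single space.

\begin{cor}\label{finite}
For every smooth projective variety $X$ and every $m\geq2$, the group
of isometries of $H^0(X,mK_X)$ is finite modulo scalars.
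\end{cor}

\begin{proof}
This group is a compact Lie group. Suppose that its Lie algebra
contains an element which is not a scalar. Let $s$ and $t$ be
eigenvectors of this element with different eigenvalues. The
eigenvalues are purely imaginary, so
$\langle s+ct\rangle=\langle s+e^{i\theta}ct\rangle$ for all
$c\in\mathbb C$ and $\theta\in\mathbb R$.

We apply \ref{constr} to $w=t/s:X\to\mathbb P^1$. By Theorem
\ref{rudin}, $\mu_s$ is invariant under rotations. Its density is real
analytic outside a finite set. Hence $\mu_s=q(\log|w|)\,|dw/w|^2$,
where $q$ is a non-zero integrable real analytic function on
$\mathbb R$.

We use $\log w$ as a coordinate on a small disc in $U$. As in Lemma
\ref{calabi}, we have $q((x+\overline y)/2)=h(\sigma(x),\sigma(y))$.
We differentiate repeatedly in $\overline y$ at a fixed $y$. The
functions $x\mapsto q^{(j)}((x+\overline y)/2)$ all lie in the span of
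the finitely many coordinates of $\sigma(x)$. So $q$ satisfies a
non-trivial linear differential equation with constant coefficients,
first locally and then on all of $\mathbb R$. The Fourier transform of
$q$ is thus a continuous function which is annihilated by a non-zero
polynomial. This gives $q=0$, a contradiction.
\end{proof}

The following observation will be used to compute $\rho$.

\begin{rem}\label{compute}
Assume that, over $U$, $f$ is a smooth family of $d$-folds with trivial
canonical bundle. Let $\sigma_0$ be a relative volume form, and let
$\mathbb V_0\subset R^df_*\mathbb C$ be the smallest local subsystem
which contains it. The proof of Lemma \ref{hodge} shows that
$\mathbb V_0$ and $\eta\otimes\sigma_0$ form a period datum. We have
$s=\varphi\,(f^*\eta\wedge\sigma_0)^m$ with $\varphi\in\mathbb C(Z)$.
As in the first half of the proof of Lemma \ref{twist}, it follows that
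$\rho$ is the projective monodromy of $\mathbb V_0$.
\end{rem}

\section{Appendix:~Deligne's theorems on monodromy}\label{sec3}

We state here the results from Hodge theory which our proofs use.

\begin{thm}\label{deligne}
Let $U$ be a smooth connected quasi-projective variety.
\begin{itemize}
\item[(1)] A polarizable complex variation of Hodge structure
$\mathbb H$ on $U$ decomposes, as a variation, into
$\bigoplus_j\mathbb W_j\otimes E_j$. Here the $\mathbb W_j$ are
polarizable variations whose local systems are irreducible and
pairwise non-isomorphic, and the $E_j=\bigoplus_pE_j^p$ are constant
complex Hodge structures. An irreducible local system underlies at most
one polarizable complex variation, up to a shift of the indices
\textup{(}see \cite[1.12 and Proposition 1.13]{deligne3}\textup{)}.
\item[(2)] If $\mathbb H$ comes from a polarizable integral variation,
then the determinant of every complex local subsystem of $\mathbb H$
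has finite order
\textup{(}see \cite[Corollaire 4.2.8]{deligne2}\textup{)}.
\item[(3)] Local systems on $U$ are equivalent to algebraic flat
connections with regular singularities, compatibly with tensor
products. The Gauss--Manin connection of a smooth projective family
over $U$ has regular singularities
\textup{(}see \cite[II.5.9 and II.7.9]{deligne1}\textup{)}.
\item[(4)] The homomorphisms between two abelian schemes over $U$
correspond bijectively to the morphisms between their integral
variations $H_1$ \textup{(}see \cite[4.4.3]{deligne2}\textup{)}.
\end{itemize}
\end{thm}

\section{The Torelli theorem for elliptic and K3 fibrations}\label{sec4}

We first make Theorem \ref{main} explicit when $\kappa(X)=\dim X-1$. In
this case, the generic fiber of $f$ is a curve of genus one over
$K=\mathbb C(Z)$. We denote its Jacobian by $J$.

\begin{thm}\label{elliptic}
Assume that $\kappa(X)=\dim X-1$ and $\kappa(X')=\dim X'-1$. The
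conditions of Theorem {\rm \ref{main}} hold if and only if there is an
isomorphism $(Z,B)\simeq(Z',B')$ under which either
\begin{itemize}
\item[(1)] both $J$ and $J'$ have constant $j$-invariant, or
\item[(2)] $J'$ is isogenous over $K$ to a twist of $J$ by a character
$\chi$ with $\chi^2=1$.
\end{itemize}
\end{thm}

\begin{proof}
We use Remark \ref{compute}. If $j$ is constant, then $\mathbb V_0$ has
rank one and $\rho$ is trivial. Otherwise the Hodge line is not flat,
so $\mathbb V_0=R^1f_*\mathbb C$, and this local system is irreducible.
Thus each of (1) and (2) implies $\rho=\rho'$.

Conversely, assume that $\rho=\rho'$ has rank two. Then
$R^1f'_*\mathbb C\simeq R^1f_*\mathbb C\otimes\chi$ for a character
$\chi$, and the determinants show that $\chi^2=1$. The space of
homomorphisms between these irreducible local systems is defined over
$\mathbb Q$, so we can choose the isomorphism over $\mathbb Q$. It
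respects the Hodge filtrations by Theorem \ref{deligne} (1). By Theorem
\ref{deligne} (4), a multiple of it comes from an isogeny.
\end{proof}

To pass from the Jacobian to the fibration itself, we need the
following vanishing. For the facts on Brauer groups used below, see
\cite{brauer}.

\begin{lem}\label{br}
If $X$ is as in Theorem {\rm \ref{torelli} (i)}, then $\Br(X)=0$.
\end{lem}

\begin{proof}
The variety $X$ is smooth by Bertini's theorem. Consider the weighted
homogeneous hypersurface
$$
V=\{(u,x,y)\in\mathbb C^{r+1}\times\mathbb C^2\,;\,
y^2=x^3+a(u)x+b(u)\}.
$$
It is smooth outside the origin. By \cite[Theorem 5.2]{milnor},
$V\setminus\{0\}$ is $r$-connected. The curve $V\cap\{u=0\}$ has
codimension $r+1\geq3$ in $V$, so its complement $V^\circ$ is
$2$-connected.

Now $V^\circ$ is a principal $\mathbb C^*$-bundle over the complement
$X^\circ$ of the zero section of $X$. By the homotopy sequence,
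$X^\circ$ is simply connected, $H_2(X^\circ,\mathbb Z)\simeq\mathbb Z$,
and the Chern class of this bundle generates
$H^2(X^\circ,\mathbb Z/l)$ for every $l$. The Kummer sequence gives
$\Br(X^\circ)=0$. Since $X$ is smooth, $\Br(X)$ injects into
$\Br(X^\circ)$.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{torelli}}]
In both cases, $K_X=f^*\mathcal O_{\mathbb P^r}(N-r-1)$, where $f$ is
the projection. Hence $Z=\mathbb P^r$. By Theorem \ref{main}, $T$
identifies the two canonical triples. It is enough to construct a
birational map $\psi:X'\dashrightarrow X$ over $Z$. Indeed, $T$ and
$\psi^*$ then induce the same map of $m$-canonical images, so they are
proportional, and both are isometries. We will use the fact that
$\pi_1(U)$ is generated by meridians around the divisorial components
of $\mathbb P^r\setminus U$.

\medskip
{\em Case} (i).
Let $P\subset Z$ be a prime divisor. On the relatively minimal model of
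an elliptic Iitaka fibration over $\mathcal O_{Z,P}$, the divisor of a
pluricanonical form is a rational multiple of the closed fiber. So the
coefficient of $P$ in the discriminant is one minus the log canonical
threshold of that fiber. By Kodaira's classification, it vanishes
exactly when the fiber is a non-multiple fiber of type $I_n$, $n\geq0$.

Since $a$ and $b$ are general, $X$ has only fibers of types $I_0$ and
$I_1$ in codimension one. Hence $B'=B=0$. For every $P$, it follows
that the local monodromy of $X'$ is unipotent. It also follows that the
generic fiber $C$ of $X'$ has a point over the fraction field
$K_P^{\rm sh}$ of the strict henselization of $\mathcal O_{Z,P}$.

By the proof of Theorem \ref{elliptic}, we have an isomorphism of
variations $R^1f'_*\mathbb Q\simeq R^1f_*\mathbb Q\otimes\chi$. The
meridians act unipotently for both fibrations, so $\chi=1$. Over a
general line, $X$ is an elliptic surface with $12N$ nodal fibers and no
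other singular fibers. Its monodromy group is
$\operatorname{SL}_2(\mathbb Z)$ (see \cite[Part II]{moishezon}). Every
$\operatorname{SL}_2(\mathbb Z)$-invariant lattice in $\mathbb Q^2$ is
a multiple of $\mathbb Z^2$. After rescaling, our isomorphism is
therefore an isomorphism of integral variations. Theorem \ref{deligne}
(4) gives $J'\simeq J$.

So $C$ is a torsor under $J$. The Hochschild--Serre spectral sequence
identifies $H^1(K,J)$, functorially in $K$, with the subgroup of
$\Br(J)$ of classes which vanish at the origin. Let $\beta$ be the
class of $C$. We claim that $\beta$ is unramified along every prime
divisor of $X$. This is clear for horizontal divisors.

A vertical prime divisor has the form $f^{-1}(P)$, and its generic
fiber over $P$ is geometrically integral. The class $\beta$ vanishes
over $K_P^{\rm sh}$. So its residue along $f^{-1}(P)$ vanishes over the
algebraic closure of $\mathbb C(P)$, and hence comes from some
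$\xi\in H^1(\mathbb C(P),\mathbb Q/\mathbb Z)$. Choose a cyclic algebra
$\gamma\in\Br(K)$ with residue $\xi$ at $P$. By purity,
$\beta-f^*\gamma$ extends to the regular scheme
$X\times_Z\operatorname{Spec}\mathcal O_{Z,P}$. Restricting it to the
zero section, we see that $\gamma$ is unramified at $P$. Thus $\xi=0$,
which proves the claim.

By purity again, $\beta\in\Br(X)$. So $\beta=0$ by Lemma \ref{br}.
Therefore $C\simeq J$, and we obtain $\psi$.

\medskip
{\em Case} (ii).
Let $M$ be the primitive cohomology lattice of a smooth quartic
surface. Then $M=\Lambda\oplus\mathbb Ze$, where $\Lambda$ is even and
unimodular of rank $20$ and $(e,e)=-4$. Let $\Gamma$ be the monodromy
group of the family of all smooth quartics. It is generated by the
reflections $x\mapsto x+(x,v)v$ in the vanishing cycles $v$. These
cycles generate $M$ and are conjugate up to sign, and $M_{\mathbb C}$
is irreducible (see \cite{lamotke}).

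Over a general line, $X$ is given by a general map
$\mathbb P^1\to|\mathcal O_{\mathbb P^3}(4)|$ of degree $N$. This map is
transverse to the locus of singular quartics. So every meridian in
$\pi_1(U)$ acts on $M$ trivially or by a reflection. Moreover, the
monodromy group of $X$ is $\Gamma$. To see this, compose
$t\mapsto t^N$ with a Lefschetz pencil whose member at $0$ is smooth.
This map has monodromy group $\Gamma$. The same holds for all nearby
maps of degree $N$, and hence for the general one. By Remark
\ref{compute}, $\rho$ is the projectivization of $M_{\mathbb C}$, which
has rank $21$.

We may assume that, over $U$, $X'$ is a smooth family of minimal
surfaces $F$ with $\kappa(F)=0$. The components of the cyclic cover of
$F$ in \ref{constr} are copies of the canonical cover of $F$, and the
covering group permutes them transitively. So the eigenspace which
contains $\mathbb V_{Ts}$ has dimension at most $6$ if $F$ is abelian
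or bielliptic, and dimension $12$ if $F$ is an Enriques surface.
Therefore $F$ is a K3 surface.

Let $A'$ be the primitive class on $F$ which is a positive multiple of
the restriction of an ample class of $X'$. Put $M'=A'^\perp$. This is
an even lattice of signature $(2,19)$. Its discriminant group is cyclic
of order $A'^2$, and the monodromy acts trivially on that group. By
Remark \ref{compute} and a comparison of ranks, $\rho'$ is the
projectivization of $M'_{\mathbb C}$. Hence
$M'_{\mathbb C}\simeq M_{\mathbb C}\otimes\chi$ for a character $\chi$
of $\pi_1(U)$.

A meridian has trace $21$ or $19$ on $M$, so $\chi$ takes a rational
value on it. The determinants show that this value is $\pm1$. Thus
there is an isomorphism
$\iota:M'_{\mathbb Q}\to M_{\mathbb Q}\otimes\chi$. It respects the
Hodge filtrations by Theorem \ref{deligne} (1). By Schur's lemma,
$(x,y)=c\,(\iota x,\iota y)$ for some $c\in\mathbb Q$, and $c>0$
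because the signatures agree.

The lattice $L=\iota(M')\subset M_{\mathbb Q}$ is $\Gamma$-invariant.
So the subgroup $(L,v)\subset\mathbb Q$ is the same for all vanishing
cycles $v$. We rescale $\iota$ so that this subgroup is $\mathbb Z$.
Then $L\subset M^\vee$. Reflecting a vector $x\in L$ with $(x,v)=1$, we
find that $v\in L$. Hence $M\subset L\subset M^\vee$, that is,
$$
L=\Lambda\oplus\mathbb Z\,\frac el,\qquad l\in\{1,2,4\}.
$$
Since $M'$ is integral, $c$ is an integer. The discriminant group of
$M'$ is cyclic and contains $(\mathbb Z/c)^{20}$, so $c=1$. Since $M'$
is even, $l=1$. Thus $\iota$ is an isomorphism of lattices $M'\to M$,
and $A'^2=4$. The monodromy acts trivially on both discriminant groups,
while $-1$ acts non-trivially on $\mathbb Z/4$. Therefore $\chi=1$.

The only automorphisms of $\mathbb Z/4$ are $\pm1$. So one of
$\pm\iota$ extends to an isomorphism
$R^2f'_*\mathbb Z\to R^2f_*\mathbb Z$ over $U$ which preserves the
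intersection forms and the Hodge structures, and which sends $A'$ to
the hyperplane class. By the global Torelli theorem for K3 surfaces
(see \cite[Chapter 7]{huybrechts}), it is induced on each fiber by a
unique isomorphism.

The scheme of isomorphisms between our two polarized families is finite
over $U$ (see \cite[Chapter 5]{huybrechts}). The isomorphisms just
obtained form an open and closed subset of it, which maps bijectively
onto the smooth variety $U$. With its reduced structure, this subset is
therefore a section. It gives the desired map $\psi$.
\end{proof}

\section{Comments on the hypotheses}\label{sec5}

We finish with examples which mark the limits of the Torelli theorem
for pseudonorms. For the facts on elliptic surfaces, see
\cite[Chapter I]{friedman-morgan}.

\begin{say}
If $K_F$ is trivial, then $X$ and $X\times F$ have the same canonical
triple. So the pseudonorms do not determine $\dim X$, and the condition
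$\dim X'=\dim X$ in Theorem \ref{torelli} is necessary. Taking $X$ of
general type and letting $F$ vary among abelian varieties, we also see
that no unconditional Torelli theorem holds in any Kodaira dimension
smaller than the dimension.
\end{say}

\begin{say}\label{sha}
Theorem \ref{torelli} (i) is false for $r=1$. In this case $p_g(X)>0$,
so the Tate--Shafarevich group of $X\to\mathbb P^1$ contains
$\mathbb Q/\mathbb Z$. A non-zero element of this group gives a
projective elliptic surface with the same Jacobian, with $B=0$, and
with no section. It is not birational to $X$, but it satisfies the
conditions of Theorem \ref{main} by Theorem \ref{elliptic}.
\end{say}

\begin{say}
Generation in degree one cannot be dropped from Theorem \ref{main} (b),
however large $m$ is. Let $X$ be as in \ref{sha}, and let
$P\in\mathbb P^1$ be a point with smooth fiber. For every $l\geq2$,
there is a projective elliptic surface $X_l$ with Jacobian $X$ whose
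only multiple fiber lies over $P$ and has multiplicity $l$. We have
$$
H^0(X_l,mK_{X_l})\simeq H^0\big(\mathbb P^1,
\mathcal O(m(N-2))\otimes\mathcal O(\lfloor m(1-1/l)\rfloor P)\big).
$$
The pseudonorm is computed from the periods of the Jacobian, and
$\lfloor m(1-1/l)\rfloor=m-1$ for $l\geq m$. So these spaces are
isometric for all $l\geq m$, although the discriminants $(1-1/l)P$ are
different. In such degrees, Theorem \ref{any} describes what the
pseudonorm records.
\end{say}

\end{document}
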